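\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\checkK}{\check{\mathcal{K}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\newtheorem*{problem}{Problem}

\begin{document}

\title{Minimal volume product of three dimensional convex bodies with a rotary reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the minimal volume product of convex bodies in $\R^3$ invariant under a rotary reflection through the angle $\pi/\ell$, for every $\ell\ge4$.
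The minimizers are exactly the right regular $\ell$-gonal antiprisms and their polars.
This settles a problem of Iriyeh and Shibata for the two infinite families $S_{2\ell}$ and $D_{\ell d}$.
Together with earlier results, it gives the minimum for every finite subgroup of $O(3)$ that fixes no nonzero vector.
\end{abstract}

\section{Introduction and main results}

Let $\K^n$ be the space of convex bodies in $\R^n$ with the Hausdorff metric.
We write $|K|$ for the volume of $K\in\K^n$.
When the origin $o$ is interior to $K$, its \emph{polar} is
$K^\circ:=\{y\in\R^n;\ x\cdot y\le1\text{ for all }x\in K\}$.
The \emph{volume product} is the affine invariant
\[
\PP(K):=\min_{x\in\operatorname{int}K}|K|\,|(K-x)^\circ|.
\]
The minimum is attained at a single point, the Santal\'o point of $K$.

Mahler's conjectures assert that $\PP$ is minimized by simplices among all bodies, and by cubes among centrally symmetric ones.
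For $n=3$, the symmetric bound $32/3$ is due to Iriyeh and Shibata \cite{IS} (see also \cite{FHMRZ}), and the general bound $64/9$ to Chen, Li, Xi and Xu \cite{CLXX}.
Proofs in all dimensions have recently been announced \cite{OA}.
The two conjectures are the cases $G=\{I\}$ and $G=\{\pm I\}$ of the following question, in which $\K^n(G)$ is the class of $G$-invariant convex bodies.

\begin{problem}[Iriyeh and Shibata \cite{IS2}]
For a finite subgroup $G$ of $O(n)$, find the minimum of $\PP$ on $\K^n(G)$ and all bodies attaining it.
\end{problem}

The planar case is known; see \cite{BF,BMMR}.
Barthe and Fradelizi \cite{BF} treated bodies with many reflection symmetries, extending the unconditional case \cite{SR,M}.
The rotation groups of the cube and the simplex were treated in all dimensions in \cite{IS4}.
Most finite subgroups of $O(3)$ were handled in \cite{IS2}, and the groups $D_2$, $S_4$ and $D_{2d}$ in \cite{IS3}.
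Among the subgroups of $O(3)$ without a nonzero fixed vector, these works leave two infinite families, which we now describe.

Fix an integer $\ell\ge4$ and put
\[
\xi:=\frac{\pi}{\ell},\qquad c:=\cos\xi,\qquad s:=\sin\xi,\qquad
\varphi:=\frac{1-c}{1+c}.
\]
Let $R_\theta$ be the rotation through $\theta$ about the $x_3$-axis, and let
\[
H:=\diag(1,1,-1),\qquad V:=\diag(1,-1,1),\qquad g:=R_\xi H.
\]
In Schoenflies' notation, the two families are
\[
S_{2\ell}:=\langle g\rangle\subset D_{\ell d}:=\langle g,V\rangle .
\]
Both groups preserve the \emph{antiprism}
\[
Q_\ell:=\conv\{g^k(1+\varphi,0,1);\ k=0,\dots,2\ell-1\}
\]
and its polar, a trapezohedron.
Let $\mathcal G$ be the group of maps $R_\theta\diag(a,a,b)$ with $a>0$ and $b\ne0$.
These maps commute with $g$.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\ell\ge4$. Every $K\in\K^3(S_{2\ell})$ satisfies
\begin{equation}\label{eq:main}
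\PP(K)\ge\PP(Q_\ell)
=\frac{16\ell^2}{9}\Bigl(1+2\cos\frac{\pi}{\ell}\Bigr)\tan^2\frac{\pi}{2\ell}.
\end{equation}
Equality holds if and only if $K$ is the image of $Q_\ell$ or $Q_\ell^\circ$ under an element of $\mathcal G$.
\end{theorem}

\begin{corollary}\label{cor:D}
Let $\ell\ge4$. The minimum of $\PP$ on $\K^3(D_{\ell d})$ is $\PP(Q_\ell)$.
The minimizers are the images of $Q_\ell$ and $Q_\ell^\circ$ under the maps $\diag(a,a,b)$ with $a>0$ and $b\ne0$.
\end{corollary}

\begin{remark}
(i) Since $g$ fixes only $o$, we have $\PP(K)=|K|\,|K^\circ|$ on $\K^3(S_{2\ell})$.

(ii) To our knowledge, the best earlier bounds on these classes were those given by Mahler's inequalities: $64/9$ for even $\ell$, and $32/3$ for odd $\ell$, when $g^\ell=-I$.
The right side of \eqref{eq:main} is $256(\sqrt2-1)/9=11.78\ldots$ for $\ell=4$ and tends to $4\pi^2/3$ as $\ell\to\infty$.

(iii) For $\ell=2,3$ the formula gives $64/9$ and $32/3$, so \eqref{eq:main} also holds in these cases by the results quoted above.
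Our proof uses neither of the three dimensional Mahler inequalities.
\end{remark}

With the classification of the finite subgroups of $O(3)$ recalled in \cite[Section 1.3]{IS2}, we obtain a complete list of minima.

\begin{corollary}
Let $G\subset O(3)$ be a finite group without a nonzero fixed vector.
Then $G$ is conjugate to a group in the table, and the indicated body minimizes $\PP$ on $\K^3(G)$.
\begin{center}\upshape
\begin{tabular}{|l|l|l|}\hline
$G$ & a minimizer & reference\\ \hline
$D_2,S_4,D_{2d},T,T_d$ & tetrahedron & \cite{BF,IS2,IS3,CLXX}\\
$S_2,C_{2h},D_{2h},S_6,D_{3d},T_h,O,O_h$ & octahedron & \cite{SR,IS,IS2}\\
$I,I_h$ & icosahedron & \cite{BF,IS2}\\
$C_{\ell h},D_\ell,D_{\ell h}$ $(\ell\ge3)$ & $\ell$-gonal prism & \cite{BF,IS2}\\
$S_{2\ell},D_{\ell d}$ $(\ell\ge4)$ & $\ell$-gonal antiprism & Theorem \ref{thm:main}\\ \hline
\end{tabular}
\end{center}
\end{corollary}

The groups $C_\ell$ and $C_{\ell v}$, which fix an axis, are not considered here.

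Our starting point is the signed volume estimate of \cite{IS,IS2,IS4}, which develops Meyer's method of test points \cite{M}.
In \cite{IS4}, the walls of a cone are permuted by rotations, and this cancels the cross terms between different walls.
For $S_{2\ell}$ the symmetry does not suffice.
We remove some cross terms by an equipartition, an idea taken from \cite{IS}.
One cross term survives, and it measures how far a meridian section of $K$ is from being symmetric about the equator.
The main new step is to control this term sharply, using a planar inequality (Proposition \ref{prop:planar}) and additional test points obtained by averaging under $g$.

Section 2 recalls the signed volume estimate and computes $\PP(Q_\ell)$.
Section 3 contains the planar estimates.
We prove \eqref{eq:main} in Section 4 and determine the equality cases in Section 5.

\section{Preliminaries}

\subsection{Notation}

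Throughout, $\ell\ge4$ and $G:=S_{2\ell}$. We shall often use
\[
1+c=\frac2{1+\varphi},\qquad c=\frac{1-\varphi}{1+\varphi},\qquad
0<\varphi\le3-2\sqrt2.
\]
The standard basis vectors are $e_1,e_2,\dots$, the positive hull is denoted by $\pos$, and
$o*B:=\{tx;\ x\in B,\ 0\le t\le1\}$.
For a planar set, $|\cdot|$ means area.

Let $\checkK^n$ consist of the convex bodies with $o$ in the interior and with $C^\infty$ boundary of positive curvature, and put $\checkK^n(G):=\checkK^n\cap\K^n(G)$.
For $K\in\checkK^n$ and $x\in\partial K$, let $\Lambda(x)=\Lambda_K(x)$ be the unique point of $K^\circ$ with $x\cdot\Lambda(x)=1$.
Then $K^\circ\in\checkK^n$, and $\Lambda:\partial K\to\partial K^\circ$ is an orientation preserving diffeomorphism.
It commutes with every orthogonal symmetry of $K$.

The \emph{vector area} of an oriented piecewise smooth curve $\Gamma\subset\R^3$ is
\[
\overline\Gamma:=\frac12\int_\Gamma x\times dx.
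\]
It is additive and changes sign when the orientation is reversed.
Since $\det g=-1$,
\begin{equation}\label{eq:equiv}
\overline{g\Gamma}=-g\overline\Gamma.
\end{equation}

Let $u_0,u_1\in\R^3$ be linearly independent, and write a section of $K\in\checkK^3$ in coordinates as
\[
Z:=\{(t_0,t_1);\ t_0u_0+t_1u_1\in K\}.
\]
The map $y\mapsto(y\cdot u_0,y\cdot u_1)$ sends $\Lambda_K(t_0u_0+t_1u_1)$ to $\Lambda_Z(t_0,t_1)$.
Hence, if $\Gamma\subset\partial K$ corresponds to a counterclockwise arc $\gamma\subset\partial Z$, then
\begin{equation}\label{eq:section}
\overline\Gamma=|o*\gamma|\,u_0\times u_1,\qquad
(u_0\times u_1)\cdot\overline{\Lambda_K\Gamma}=|o*\Lambda_Z\gamma|.
\end{equation}
This is a coordinate form of \cite[Lemma 2.3]{IS4}.

\subsection{The signed volume estimate}

We need the following estimates (see \cite[Proposition 2.4]{IS4} and \cite[Section 2]{IS2}).
We include their short proofs.

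\begin{proposition}\label{prop:signed}
\begin{enumerate}[\upshape (i)]
\item Let $Z\in\checkK^2$ and let $\gamma\subset\partial Z$ be a counterclockwise arc from $a$ to $b$. Then
\[
\det(a,x)+\det(x,b)\le2|o*\gamma|\qquad(x\in Z).
\]
\item Let $K\in\checkK^3$ and let $B\subset\partial K$ be a closed disc with piecewise smooth boundary, oriented by the outer normal. Then
\[
\overline{\partial B}\cdot x\le3|o*B|\qquad(x\in K).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), integrate the inequality $\det(x,\gamma')\le\det(\gamma,\gamma')$.
For (ii), let $\nu(y)$ be the outer unit normal at $y\in B$.
By Stokes' theorem and convexity,
\[
\overline{\partial B}\cdot x=\int_Bx\cdot\nu(y)\le\int_By\cdot\nu(y)=3|o*B|.\qedhere
\]
\end{proof}

\subsection{Schneider's approximation}

\begin{proposition}[Schneider \cite{Sc}; see {\cite[Proposition 2.7]{IS4}}]\label{prop:approx}
Let $G'\subset O(n)$ be finite. Every $G'$-invariant convex body with $o$ in its interior is a Hausdorff limit of bodies in $\checkK^n(G')$.
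\end{proposition}

\subsection{The antiprism}

Put $a_k:=g^k(1+\varphi,0,1)$ and $b_k:=g^k(1,0,-\varphi)$.
The facets of $Q_\ell$ are two horizontal $\ell$-gons and the $2\ell$ triangles $\conv\{a_{k-1},a_k,a_{k+1}\}$.
Since $(1+\varphi)c+\varphi=1$, the $k$-th triangle lies in the plane $b_k\cdot x=1$. Thus
\begin{equation}\label{eq:polarQ}
Q_\ell^\circ=\conv\{\pm e_3,b_0,\dots,b_{2\ell-1}\}.
\end{equation}
The facets of $Q_\ell^\circ$ are the $2\ell$ images under $G$ of the kite $\conv\{e_3,b_{-1},b_0,b_1\}$.
Decomposing both bodies into pyramids with apex $o$, we get
\begin{align*}
|Q_\ell|&=\frac{2\ell}6\bigl(|\det(e_3,a_0,a_2)|+|\det(a_{-1},a_0,a_1)|\bigr)
=\frac{2\ell}3(1+\varphi)^2s(1+2c),\\
|Q_\ell^\circ|&=\frac{4\ell}6|\det(e_3,b_0,b_1)|=\frac{2\ell}3s.
\end{align*}
Their product is the value stated in \eqref{eq:main}.
If we normalize the volume product as
\[
E(K):=\frac{9\,|K|\,|K^\circ|}{8\ell^2(1-c)},
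\]
then \eqref{eq:main} becomes
\begin{equation}\label{eq:goal}
E(K)\ge3-\varphi.
\end{equation}

\section{Estimates for planar profiles}

A \emph{profile} is a planar convex body of the form
\[
M=\{(x,h);\ -1\le h\le1,\ 0\le x\le r(h)\},
\]
where $r$ is continuous, concave and nonnegative.
For profiles only, we use the notation
\[
M^\circ:=\{y=(y_1,y_2);\ y_1\ge0,\ u\cdot y\le1\text{ for all }u\in M\}.
\]
This is half of the polar of the body $\{|x|\le r(h)\}$.
So $M^\circ$ is a profile and $M^{\circ\circ}=M$.
Let $A_+$ and $A_-$ be the areas of the parts of $M$ above and below the line $h=0$, and let $A_\pm^\circ$ be those of $M^\circ$. We put
\[
\delta:=A_+-A_-,\qquad\delta^\circ:=A_+^\circ-A_-^\circ.
\]

We call $M$ \emph{admissible} if $FM\subset M$, where $F(x,h):=(cx,-h)$.
Equivalently, $r(-h)\ge c\,r(h)$ for all $h$.
Since $F$ is a symmetric linear map, $M^\circ$ is then admissible as well.
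We call $M$ \emph{rising} if $r$ attains its maximum at some $h\ge0$, or equivalently if $r$ is nondecreasing on $[-1,0]$.
The extremal profiles will be
\[
M_\square:=\{|h|\le1,\ 0\le x\le1+\varphi h\},\qquad
M_\triangle:=\conv\{(0,1),(0,-1),(1,\varphi)\}.
\]
A \emph{horizontal dilation} is a map $(x,h)\mapsto(ax,h)$ with $a>0$.

\begin{lemma}\label{lem:asym}
If $M$ is admissible, then
\[
\max r\le(1+\varphi)r(0),\qquad |\delta|\le\frac{\varphi}{1+\varphi}|M|.
\]
If $\delta=\varphi|M|/(1+\varphi)$, then $M$ is a horizontal dilate of $M_\triangle$.
\end{lemma}

\begin{proof}
The first bound follows from $2r(0)\ge r(h)+r(-h)\ge(1+c)r(h)$.
For the second, by symmetry it is enough to prove $A_+\le(1+2\varphi)A_-$.
The linear functional
\[
J(r):=(1+2\varphi)\int_{-\varphi}^0r-\int_0^\varphi r-\frac{2\varphi^2}{1-\varphi}\int_{-1}^{-\varphi}r
\]
vanishes on the functions $1$ and $h$.
Let $L$ be the affine function that agrees with $r$ at $-\varphi$ and $0$.
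By concavity, $r\ge L$ on $[-\varphi,0]$ and $r\le L$ elsewhere.
Hence $J(r)=J(r-L)\ge0$, with equality only if $r=L$ on $[-1,\varphi]$.
Since $1/c=1+2\varphi+2\varphi^2/(1-\varphi)$, we obtain
\[
(1+2\varphi)A_--A_+=J(r)+\int_\varphi^1\Bigl(\frac{r(-h)}c-r(h)\Bigr)dh\ge0.
\]

If equality holds, then $r$ is affine on $[-1,\varphi]$ and $r(-h)=c\,r(h)$ on $[\varphi,1]$.
The latter identity at $h=\varphi$ forces $r(h)=r(0)(1+h)$ on $[-1,\varphi]$.
It then gives $r(h)=r(0)(1-h)/c$ on $[\varphi,1]$.
\end{proof}

The next lemma bounds a sum of areas.
Inequalities of this type for polar figures were studied by Florian \cite{F}.

\begin{lemma}\label{lem:sum}
Let $Z\in\K^2$ be symmetric in both coordinate axes, with $e_1,e_2\in\partial Z$.
Then $|Z|+|Z^\circ|\ge6$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:approx} and a diagonal rescaling, we may assume $Z\in\checkK^2$.
Let $x(t)$ run counterclockwise on $\partial Z$ from $e_1$ to $e_2$, and put $y(t):=\Lambda_Z(x(t))$.
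Then $y$ also runs from $e_1$ to $e_2$, and both curves lie in $[0,1]^2$.
From $x\cdot y=1$ and $x'\cdot y=x\cdot y'=0$ we get
\[
x'=\alpha\,(-y_2,y_1),\qquad y'=\beta\,(-x_2,x_1),
\]
where $\alpha:=\det(x,x')\ge0$ and $\beta:=\det(y,y')\ge0$. Therefore
\[
\alpha+\beta-(x_2-x_1+y_2-y_1-x_2y_2)'
=\alpha(1-y_1)(1-y_2)+\beta(1-x_1)(1-x_2)\ge0.
\]
Integration gives $(|Z|+|Z^\circ|)/2\ge3$.
\end{proof}

\begin{lemma}\label{lem:quadrant}
Let $M$ be a rising profile with $r(0)=1$, and put $m:=\max r$ and $p:=2A_-$. Then
\[
p\ge1,\qquad m\le3-p,\qquad 2A_-^\circ\ge1+\frac{2-p}m.
\]
If $m=3-p>1$, then $r(h)=1+(m-1)h$.
Moreover, the reflection $M^*$ of $M^\circ$ in the horizontal axis is rising.
\end{lemma}

\begin{proof}
The lower half of $M$ contains $\conv\{o,(1,0),(0,-1)\}$, so $p\ge1$.
Choose $\zeta\in[0,1]$ such that $r(h)\le1+\zeta h$ for all $h$. Then
\begin{equation}\label{eq:zeta}
m\le1+\zeta,\qquad p\le2-\zeta,
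\end{equation}
so $m\le3-p$.
If $m=3-p>1$, then $\zeta=m-1>0$ and both inequalities in \eqref{eq:zeta} are equalities.
The first forces $r(h)=1+\zeta h$ on $[0,1]$, and the second does so on $[-1,0]$.

The point $y^0:=(1,-\zeta)$ belongs to $M^\circ$, and $M^\circ\subset\{y_1\le1\}$.
Hence $M^*$ is rising.

Let $Z$ be the union of the lower half of $M$ and its reflections in the coordinate axes.
It is convex because $M$ is rising, and $|Z|=2p$.
By Lemma \ref{lem:sum}, each quadrant of $Z^\circ$ has area at least $(3-p)/2$.
A functional in $\pos\{(0,-1),y^0\}$ attains its maximum over $M$ on the lower half of $M$.
So $M^\circ$ and $Z^\circ$ coincide in this cone.
In $\pos\{y^0,(1,0)\}$, the body $Z^\circ$ is a triangle of area $\zeta/2$, while $M^\circ$ contains the triangle $\conv\{o,y^0,(1/m,0)\}$ of area $\zeta/(2m)$.
Using \eqref{eq:zeta}, we conclude that
\[
2A_-^\circ\ge3-p-\zeta\Bigl(1-\frac1m\Bigr)\ge1+\frac{2-p}m.\qedhere
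\]
\end{proof}

We can now prove the main planar estimate.

\begin{proposition}\label{prop:planar}
Every admissible rising profile $M$ satisfies
\[
\Phi(M):=\max\bigl\{2A_-|M^\circ|,\ 2A_+^\circ|M|\bigr\}\ge2-\varphi.
\]
If equality holds, then $M$ is a horizontal dilate of $M_\square$ or $M_\triangle$.
\end{proposition}

\begin{proof}
Since $\Phi$ is invariant under horizontal dilations, we may assume $r(0)=1$. Put
\[
m:=\max r\in[1,1+\varphi],\qquad p:=2A_-,\qquad q:=2mA_+^\circ.
\]
The profile $M^*$ is admissible and rising.
It has width $1/m$ at $h=0$ and maximal width $1$.
Replacing $M$ by $M^*$ and normalizing again therefore preserves $m$ and $\Phi$, and interchanges $p$ and $q$.
This operation also interchanges $M_\square$ and $M_\triangle$, up to horizontal dilations.
So we may assume $p\ge q$.

Apply Lemma \ref{lem:quadrant} to $M$ and to the normalized $M^*$.
We obtain $q\ge1$ and the lower bounds in
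\begin{equation}\label{eq:S}
\begin{aligned}
m+2+q-p&\le S:=2m|M^\circ|\le2(1+\varphi)q,\\
m+2+p-q&\le2|M|\le2(1+\varphi)p.
\end{aligned}
\end{equation}
The upper bounds follow from Lemma \ref{lem:asym} for $M^\circ$ and $M$.
Since $2A_-|M^\circ|=pS/(2m)$, it suffices to show
\begin{equation}\label{eq:pS}
pS\ge2(2-\varphi)m.
\end{equation}

Suppose first that $p\ge2-\varphi$.
By \eqref{eq:S} and Lemma \ref{lem:quadrant}, we have $S\ge m+3-p\ge2m$, which proves \eqref{eq:pS}.
Equality requires $p=2-\varphi$ and $m=3-p=1+\varphi$.
Then $M=M_\square$ by Lemma \ref{lem:quadrant}.

Suppose next that $p<2-\varphi$.
Eliminating $q$ from the first line of \eqref{eq:S} gives
\[
S\ge\frac{2(1+\varphi)}{1+2\varphi}(m+2-p).
\]
Thus \eqref{eq:pS} holds strictly if $f(p)>0$, where
\[
f(t):=(1+\varphi)\,t\,(m+2-t)-(2-\varphi)(1+2\varphi)m.
\]
Adding the two lines of \eqref{eq:S} and using $q\le p$, we get
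\[
p\ge p_0:=\frac{m+2}{2(1+\varphi)}.
\]
The function $f$ is concave, and
\[
f(2-\varphi)=\varphi(2-\varphi)(1+\varphi-m)\ge0.
\]
Since $(m+2)^2/m$ decreases on $[1,2]$, we also have
\[
\frac{4(1+\varphi)}{(1+2\varphi)m}f(p_0)
=\frac{(m+2)^2}m-4(1+\varphi)(2-\varphi)
\ge\frac{1-6\varphi+\varphi^2+4\varphi^3}{1+\varphi}.
\]
The last quantity is positive, because $3-2\sqrt2$ is the smaller root of $1-6t+t^2$.
Hence $f>0$ on $[p_0,2-\varphi)$, as required.
\end{proof}

\section{The case $G=S_{2\ell}$}

Let $K\in\K^3(G)$, rescaled along the $x_3$-axis so that $\pm e_3\in\partial K$.
Averaging over the rotations $g^{2k}$ shows that $K\subset\{|x_3|\le1\}$.
Hence
\[
M:=\{(x,h);\ x\ge0,\ (x,0,h)\in K\}
\]
is a profile, which we call the \emph{profile of $K$}.
It is admissible, since
\[
\tfrac12(g+g^{-1})(x,0,h)=(cx,0,-h).
\]
If $Z$ is the full section $K\cap\{x_2=0\}$, then $M^\circ=Z^\circ\cap\{y_1\ge0\}$.
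Indeed, for $y\in M^\circ$ and $(x,h)\in Z$ with $x\le0$, we have $y_1x+y_2h\le|y_2|\le1$.

The following proposition reduces our problem to Section 3.

\begin{proposition}\label{prop:reduce}
Let $K\in\checkK^3(G)$ with $e_3\in\partial K$.
After applying a rotation $R_\theta$, and possibly $H$, the profile $M$ of $K$ satisfies one of the following:
\begin{enumerate}[\upshape (a)]
\item $E(K)\ge3-(1+\varphi)\delta/|M|$;
\item $M$ is rising and $E(K)\ge1+\Phi(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. An equipartition.}
For $\theta\in\R$, consider the section of $K$ by the half-plane $R_\theta\{x_1\ge0,\ x_2=0\}$.
There is a unique point $v(\theta)\in\partial K$ in this half-plane such that the segment from $o$ to $v(\theta)$ bisects the area of the section.
It depends continuously on $\theta$, and $v(\theta+\xi)=gv(\theta)$.
The continuous functions
\[
V_\pm(\theta):=\bigl|K\cap\pos\{\pm e_3,v(\theta),gv(\theta)\}\bigr|
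\]
satisfy $V_\pm(\theta+\xi)=V_\mp(\theta)$, so they agree for some $\theta$.
The two cones together form a wedge of angle $\xi$, whose $2\ell$ images under $G$ tile $\R^3$.
The common value is therefore $|K|/(4\ell)$.

We rotate $K$ so that this $\theta$ is $0$, and apply $H$ if necessary so that $v(0)$ has nonnegative height.
Conditions (a) and (b) are unaffected by the maps $\diag(a,a,1)$, so we may also assume
\[
v(0)=(1,0,z),\qquad z\ge0.
\]
Put $v_k:=g^kv(0)$, and write $\Lambda(v_0)=(w,\tau,z^\circ)$. Then
\[
w+zz^\circ=1,\qquad |z^\circ|\le1,\qquad\Lambda(\pm e_3)=\pm e_3.
\]
In the plane of the profile we write $v:=(1,z)$ and $v^\circ:=(w,z^\circ)$.
The ray through $v$ bisects $M$.
The ray through $v^\circ$ divides $M^\circ$ into an upper part of area $b_+$ and a lower part of area $b_-$.

\smallskip
\emph{Step 2. The signed volume estimate.}
Let $C_+$, $C_-$ and $D$ be the radial projections to $\partial K$ of the oriented segments from $e_3$ to $v_0$, from $v_0$ to $-e_3$, and from $v_0$ to $v_1$, respectively.
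The discs $B_\pm:=\partial K\cap\pos\{\pm e_3,v_0,v_1\}$ have oriented boundaries
\begin{equation}\label{eq:boundary}
\partial B_\pm=C_\pm+gC_\mp\pm D.
\end{equation}
Put
\[
N:=\{(t_0,t_1);\ t_0v_0+t_1v_1\in K\},\qquad
n:=v_0\times v_1=(-sz,(1+c)z,s),
\]
and let $\mu/2$ be the area of the first quadrant of $N$.
By \eqref{eq:section}, $\overline{C_\pm}=(|M|/2)e_2$ and $\overline D=(\mu/2)n$.
Hence \eqref{eq:equiv}, \eqref{eq:boundary} and Proposition \ref{prop:signed}~(ii) give
\[
\frac{2\ell}{3|K|}\bigl(|M|(I-g)e_2\pm\mu n\bigr)\in K^\circ.
\]
Define
\[
\eta:=\max\{t_0+t_1;\ (t_0,t_1)\in N\}.
\]
By Proposition \ref{prop:signed}~(i), $1\le\eta\le\mu$.
Since $K^\circ$ is convex, it contains the two test points
\[
y_\pm:=\frac{2\ell}{3|K|}\bigl(|M|(I-g)e_2\pm\eta n\bigr).
\]

The images of $\Lambda(B_+\cup B_-)$ under $G$ tile $\partial K^\circ$.
Applying Proposition \ref{prop:signed}~(ii) to $K^\circ$, we obtain
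\begin{equation}\label{eq:dual}
\frac{3|K^\circ|}{2\ell}\ge y_+\cdot W_++y_-\cdot W_-,
\qquad W_\pm:=\overline{\partial\Lambda(B_\pm)}.
\end{equation}
Since $\Lambda$ commutes with $g$, formulas \eqref{eq:equiv} and \eqref{eq:boundary} yield
\begin{align*}
W_++W_-&=(I-g)\bigl(\overline{\Lambda C_+}+\overline{\Lambda C_-}\bigr),\\
W_+-W_-&=(I+g)\bigl(\overline{\Lambda C_+}-\overline{\Lambda C_-}\bigr)+2\overline{\Lambda D}.
\end{align*}
Direct computation gives
\[
(I-g^{-1})(I-g)e_2=2(1-c)e_2,\qquad(I+g^{-1})n=2(1+c)z\,e_2.
\]
Also $e_2\cdot\overline{\Lambda C_\pm}=b_\pm$ by \eqref{eq:section}.
With $d:=n\cdot\overline{\Lambda D}$, inequality \eqref{eq:dual} becomes
\begin{equation}\label{eq:three}
\frac{9|K|\,|K^\circ|}{8\ell^2}\ge(1-c)|M|\,|M^\circ|+(1+c)\eta z(b_+-b_-)+\eta d.
\end{equation}

By \eqref{eq:section}, $d$ is the area of the sector of $N^\circ$ from $(1,\Lambda(v_0)\cdot v_1)$ to $(\Lambda(v_1)\cdot v_0,1)$.
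Note that $\Lambda(v_1)\cdot v_0=\Lambda(v_0)\cdot v_{-1}$ and $v_1+v_{-1}=2(c,0,-z)$.
Proposition \ref{prop:signed}~(i), with the point $(1,1)/\eta\in N^\circ$, gives
\[
\eta d\ge1-(cw-zz^\circ)=1-c+(1+c)zz^\circ.
\]
We insert this in \eqref{eq:three} and divide by $1-c$. The result is
\begin{equation}\label{eq:key}
E(K)\ge1+|M|\,|M^\circ|+j(b_+-b_-)+\frac{zz^\circ}\varphi,
\qquad j:=\frac{\eta z}\varphi.
\end{equation}

\smallskip
\emph{Step 3. Test points in the meridian plane.}
Proposition \ref{prop:signed}~(i), applied to the two halves of $M$ cut by the ray through $v$, shows that $M^\circ$ contains
\[
u_+:=\frac{(1-z,1)}{|M|},\qquad u_-:=\frac{(1+z,-1)}{|M|}.
\]
It also contains $Fu_-$, by admissibility.
The same proposition for the polar section says that
\[
2b_\pm\ge(1\mp z^\circ)y_1\pm wy_2\qquad(y\in M^\circ).
\]
We use $u_+$ and $Fu_-$ for $b_+$, and $u_-$ for $b_-$.
Since $c(1+z)-(1-z)=(1+c)(z-\varphi)$, we get
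\begin{equation}\label{eq:b}
\begin{aligned}
2|M|b_+&\ge2-z-z^\circ+(1+c)(1-z^\circ)\max\{z-\varphi,0\},\\
2|M|b_-&\ge2+z+z^\circ.
\end{aligned}
\end{equation}
In particular, $|M|\,|M^\circ|\ge2$.

\begin{claim}
The following hold:
\begin{enumerate}[(i)]
\item $(1/\eta,0)\in M^\circ$;
\item $0\le j\le(1+\varphi)\delta/\varphi\le|M|$;
\item if $z\le\varphi$, then $(1+z)\eta\le(1+\varphi)|M|$.
\end{enumerate}
\end{claim}

If $(x,h)\in M$, then $K$ contains $\frac12(I+g)(x,0,h)=\frac x2(v_0+v_1)$.
Hence $x\le\eta$, which is (i).

For the other two statements, choose $(t_0,t_1)\in N$ with $t_0+t_1=\eta$ and $t_0,t_1\ge0$.
This is possible, because a point of $N$ with $t_0+t_1>1$ and a negative coordinate would put $(1,0)$ or $(0,1)$ in the interior of $N$.
Put $X:=t_0v_0+t_1v_1$. Then $K$ contains
\[
\frac{t_0X+t_1g^{-1}X}\eta
=\frac1\eta\Bigl((t_0-t_1)^2v_0+\frac{4t_0t_1}{1+\varphi}e_1\Bigr).
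\]
So $\eta u\in M$ for some point $u$ on the segment from $v$ to $v':=(1/(1+\varphi),0)$.
Also $v'=(v+Fv)/2\in M$.

The sector of $M$ between the horizontal axis and $v$ has area $\delta/2$.
It contains the triangles $\conv\{o,v',\eta u\}$ and $\conv\{o,\eta u,v\}$, whose areas add up to $\eta\det(v',v)/2$.
Hence $\eta z\le(1+\varphi)\delta$.
Together with Lemma \ref{lem:asym}, this proves (ii).

Finally, the functional $|M|u_-$ takes the value $1$ at $v$ and $(1+z)/(1+\varphi)$ at $v'$.
If $z\le\varphi$, the second value is the smaller, so $u_-\cdot\eta u\le1$ gives (iii).
This proves the claim.

\smallskip
\emph{Step 4. The case $z^\circ\ge0$.}
Put $\kappa:=j/|M|$, which lies in $[0,1]$ by Claim (ii).
We have
\[
|M|\,|M^\circ|+j(b_+-b_-)=(1+\kappa)|M|b_++(1-\kappa)|M|b_-.
\]
Since $(1+\kappa)(1+c)/2\ge\kappa$, estimates \eqref{eq:key} and \eqref{eq:b} imply
\begin{equation}\label{eq:caseI}
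E(K)-(3-\kappa\varphi)\ge
\kappa(\varphi-z)+z^\circ\Bigl(\frac z\varphi-\kappa\Bigr)
+\kappa(1-z^\circ)\max\{z-\varphi,0\}.
\end{equation}
If $z\ge\varphi$, the right side equals
\[
z^\circ\Bigl(\frac z\varphi-\kappa(1+z-\varphi)\Bigr)
\ge z^\circ(z-\varphi)\Bigl(\frac1\varphi-1\Bigr)\ge0.
\]
If $z\le\varphi$, regard the right side of \eqref{eq:caseI} as an affine function of $z^\circ\in[0,1]$.
It is nonnegative at $z^\circ=0$.
By Claim (iii), its value at $z^\circ=1$ is
\[
\frac z\varphi-\kappa(1+z-\varphi)
\ge\frac z\varphi\Bigl(1-\frac{(1+\varphi)(1+z-\varphi)}{1+z}\Bigr)
=\frac{z(\varphi-z)}{1+z}\ge0.
\]
In both cases $E(K)\ge3-\kappa\varphi$, and (a) follows from Claim (ii).

\smallskip
\emph{Step 5. The case $z^\circ<0$.}
Here $w\ge1$, and the supporting line $wx+z^\circ h=1$ shows that $r(h)\le r(z)$ for $h\le z$.
So $M$ is rising.
By Claim (i), the sector of $M^\circ$ between $v^\circ$ and the horizontal axis contains a triangle of area $|z^\circ|/(2\eta)$.
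Therefore
\[
b_+-b_-\ge\delta^\circ+\frac{|z^\circ|}\eta.
\]
When we substitute this in \eqref{eq:key}, the terms containing $z^\circ$ cancel, and
\[
E(K)\ge1+|M|\,|M^\circ|+j\delta^\circ.
\]
If $\delta^\circ\ge0$, then $E(K)\ge3$, and (a) holds because $\delta\ge0$.
If $\delta^\circ<0$, then Claim (ii) and Lemma \ref{lem:asym} for $M^\circ$ give
\[
j|\delta^\circ|\le\min\bigl\{\delta|M^\circ|,\ |M|\,|\delta^\circ|\bigr\}.
\]
Since $|M|-\delta=2A_-$ and $|M^\circ|-|\delta^\circ|=2A_+^\circ$, we conclude that $E(K)\ge1+\Phi(M)$.
This is (b).
\end{proof}

\begin{proof}[Proof of inequality \eqref{eq:main}]
By Proposition \ref{prop:approx} and the continuity of $E$, we may assume $K\in\checkK^3(G)$.
After a vertical rescaling, Proposition \ref{prop:reduce} applies.
Inequality \eqref{eq:goal} follows from Lemma \ref{lem:asym} in case (a), and from Proposition \ref{prop:planar} in case (b).
\end{proof}

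\section{The equality case}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
The images of $Q_\ell$ and $Q_\ell^\circ$ under $\mathcal G$ are $G$-invariant and attain equality.
Conversely, let $K\in\K^3(G)$ satisfy $E(K)=3-\varphi$.

We first determine a profile of $K$.
Choose $K_i\in\checkK^3(G)$ converging to $K$, and rescale all these bodies vertically so that $e_3$ lies on their boundaries.
The maps $R_\theta$ and $R_\theta H$ form a compact subgroup of $\mathcal G$.
After applying such maps and passing to a subsequence, we may assume that $K_i\to K$ and that the profiles $M_i$ of $K_i$ all satisfy the same alternative of Proposition \ref{prop:reduce}.
Let $M$ be the profile of $K$.
Since $o$ is interior to $K$, we have $M_i\to M$ and $M_i^\circ\to M^\circ$.

In case (a), the limit gives $\delta\ge\varphi|M|/(1+\varphi)$.
In case (b), $M$ is rising and $\Phi(M)\le2-\varphi$.
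By the equality statements in Lemma \ref{lem:asym} and Proposition \ref{prop:planar}, we may assume, after applying a map $\diag(a,a,1)$, that $M=M_\square$ or $M=M_\triangle$.

It remains to recover $K$ from $M$.
The polar of a central section is the projection of the polar.
Hence every $(y_1,y_2)\in M^\circ$ lifts to a point $(y_1,\tau,y_2)\in K^\circ$.

Suppose that $M=M_\square$.
Then $(1+\varphi,0,1)\in K$, so $Q_\ell\subset K$.
Lift $(1,-\varphi)\in M^\circ$ to $(1,\tau,-\varphi)\in K^\circ$.
Pairing this point with $g^{\pm1}(1+\varphi,0,1)\in K$ gives
\[
1\pm(1+\varphi)s\tau\le1,
\]
so $\tau=0$.
Since also $\pm e_3\in K^\circ$, formula \eqref{eq:polarQ} yields $Q_\ell^\circ\subset K^\circ$.
Thus $K=Q_\ell$.

Suppose that $M=M_\triangle$.
Then $K$ contains $\pm e_3$ and $(1,0,\varphi)$, so $HQ_\ell^\circ\subset K$.
Lift $(1+\varphi,-1)\in M^\circ$ to $(1+\varphi,\tau,-1)\in K^\circ$.
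Pairing with $g^{\pm1}(1,0,\varphi)\in K$ gives $1\pm s\tau\le1$, so again $\tau=0$.
Hence $HQ_\ell\subset K^\circ$, and $K=HQ_\ell^\circ$.
As $H\in\mathcal G$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Since $Q_\ell\in\K^3(D_{\ell d})\subset\K^3(S_{2\ell})$, the minimizers are those bodies in Theorem \ref{thm:main} which are also invariant under $V$.
The upper vertices of $R_\theta Q_\ell$ have azimuths $\theta+2k\xi$.
So this body, or equivalently its polar, is $V$-invariant exactly when $\theta\in\xi\mathbb Z$.
For $\theta=k\xi$ we have $R_\theta Q_\ell=H^kQ_\ell$, and the assertion follows.
\end{proof}

\begin{thebibliography}{FHMRZ}

\bibitem[BF]{BF}
F.~Barthe and M.~Fradelizi,
\emph{The volume product of convex bodies with many hyperplane symmetries},
Amer. J. Math. \textbf{135} (2013), 311--347.

\bibitem[BMMR]{BMMR}
K.~J.~B\"or\"oczky, E.~Makai Jr., M.~Meyer and S.~Reisner,
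\emph{On the volume product of planar polar convex bodies---lower estimates with stability},
Studia Sci. Math. Hungar. \textbf{50} (2013), 159--198.

\bibitem[CLXX]{CLXX}
S.~Chen, Y.~Li, D.~Xi and Z.-F.~Xu,
\emph{The Mahler conjecture in three dimensions},
arXiv:2605.09334.

\bibitem[F]{F}
A.~Florian,
\emph{On the area sum of a convex set and its polar reciprocal},
Math. Pannon. \textbf{7} (1996), 171--176.

\bibitem[FHMRZ]{FHMRZ}
M.~Fradelizi, A.~Hubard, M.~Meyer, E.~Rold\'an-Pensado and A.~Zvavitch,
\emph{Equipartitions and Mahler volumes of symmetric convex bodies},
Amer. J. Math. \textbf{144} (2022), 1201--1219.

\bibitem[IS1]{IS}
H.~Iriyeh and M.~Shibata,
\emph{Symmetric Mahler's conjecture for the volume product in the 3-dimensional case},
Duke Math. J. \textbf{169} (2020), 1077--1134.

\bibitem[IS2]{IS2}
H.~Iriyeh and M.~Shibata,
\emph{Minimal volume product of three dimensional convex bodies with various discrete symmetries},
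Discrete Comput. Geom. \textbf{68} (2022); arXiv:2007.08736.

\bibitem[IS3]{IS3}
H.~Iriyeh and M.~Shibata,
\emph{Minimal volume product of three dimensional convex bodies invariant under certain groups of order four},
preprint (2024).

\bibitem[IS4]{IS4}
H.~Iriyeh and M.~Shibata,
\emph{Minimal volume product of convex bodies with certain discrete symmetries and its applications},
arXiv preprint (March 2022).

\bibitem[M]{M}
M.~Meyer,
\emph{Une caract\'erisation volumique de certains espaces norm\'es de dimension finie},
Israel J. Math. \textbf{55} (1986), 317--326.

\bibitem[OA]{OA}
OpenAI,
\emph{The symmetric Mahler conjecture and its equality cases} and
\emph{The Mahler conjecture for general convex bodies},
preprints (September 2026), \texttt{github.com/openai/math}.

\bibitem[SR]{SR}
J.~Saint-Raymond,
\emph{Sur le volume des corps convexes sym\'etriques},
S\'eminaire d'Initiation \`a l'Analyse 1980/81, Univ. Paris VI, 1981.

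\bibitem[Sc]{Sc}
R.~Schneider,
\emph{Smooth approximation of convex bodies},
Rend. Circ. Mat. Palermo (2) \textbf{33} (1984), 436--440.

\end{thebibliography}

\end{document}
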